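\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\oo}{\mathfrak o}
\newcommand{\LL}{\mathcal L}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title{Orders, slopes, roots and nilpotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bludov and Glass showed that an abelian subgroup $N$ of a left-orderable group $G$ can always be made divisible in a left-orderable overgroup of $G$. We show that this fails, for a suitable finitely presented $G$, for every non-abelian finitely generated torsion-free nilpotent group $N$. If $G$ is required to be locally indicable, the only further such groups for which it always succeeds are those of class two with cyclic centre. If $G$ is amenable there is no obstruction. This answers a question of Bludov in the negative. The examples are built by gluing groups along copies of $\Z^2$ while controlling the slopes detected by their orders. Along the way we show that every non-empty closed set of slopes is the set detected in some group.
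\end{abstract}

\maketitle

\section{Introduction}

The adjunction of roots is a long-standing theme in the theory of ordered groups. The model case is a torsion-free locally nilpotent group $N$. It has a minimal divisible overgroup $N^\#$, its Mal'cev completion, and each left-order on $N$ extends uniquely to $N^\#$. Much less is known when $N$ lies in a larger left-orderable group $G$. Call $N$ \emph{completable in $G$} if $G$ embeds in a left-orderable group in which $N$ is contained in a divisible locally nilpotent subgroup. Bludov and Glass proved that abelian subgroups are always completable \cite{BG}, and Gurchenkov gave a positive answer for bi-orderable groups (see the comments on \cite[Problem 2.13]{BGKM}). Problem 2.13 of \cite{BGKM} asks under what conditions divisible locally nilpotent subgroups can be obtained in general. We take the subgroup to be prescribed in advance, in keeping with the link made there to the following question, a positive answer to which would make every nilpotent subgroup completable.

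\begin{question}[Bludov {\cite[Problem 2.30]{BGKM}}]\label{bludov}
Let $N$ be a nilpotent subgroup of a left-orderable group $G$. Restrict a left-order of $G$ to $N$, extend it to $N^\#$, conjugate it by an element of $N^\#$, and restrict it to $N$ once more. Does the resulting order extend to $G$?
\end{question}

To our knowledge neither problem has been answered. We prove the following.

\begin{theorem}\label{counterexample}
There is a finitely presented locally indicable group $G$ with a nilpotent subgroup of class two which is not completable in $G$. In particular, the answer to Question \ref{bludov} is no.
\end{theorem}

Theorem \ref{counterexample} is a special case of a classification. Say that a finitely generated torsion-free nilpotent group is of \emph{Heisenberg type} if it has class two and cyclic centre.

\begin{theorem}\label{classification}
Let $N$ be a finitely generated torsion-free nilpotent group.

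$(1)$ $N$ is completable in every left-orderable group containing it if and only if $N$ is abelian.

$(2)$ $N$ is completable in every locally indicable group containing it if and only if $N$ is abelian or of Heisenberg type.

In both cases, when the condition fails there is a finitely presented group which witnesses the failure.
\end{theorem}

Amenable left-orderable groups are locally indicable \cite{Mo1}. For them the obstruction disappears, with no finiteness assumption.

\begin{theorem}\label{amenable}
Let $G$ be a left-orderable group whose space of left-orders carries a conjugation-invariant Borel probability measure. For instance, $G$ may be amenable or bi-orderable. Then $G$ embeds in a left-orderable group in which every locally nilpotent subgroup of $G$ lies in a divisible locally nilpotent subgroup.
\end{theorem}

Problem 2.31 of \cite{BGKM}, also due to Bludov, asks whether a normal abelian subgroup can be completed while keeping it normal and leaving the quotient unchanged. This is possible for bi-orderable groups \cite{Fo}. Example \ref{central} shows that it can fail for left-orderable groups, even when the subgroup is central and the quotient is torsion-free.

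Our constructions combine two tools. The first is the criterion of Bludov and Glass for ordering an amalgam. The second is slope detection, which Boyer and Clay developed in order to apply that criterion to graph manifolds \cite{BC}. An order on a group containing $\Z^2$ determines a slope on $\Z^2$, and two groups can be glued along $\Z^2$ when they have conjugation-invariant families of orders with the same restrictions. In the group of a Seifert manifold with connected boundary and base a disk with cone points, the detected slopes form an interval with rational endpoints \cite{BC}. In general there is no such constraint.

\begin{theorem}\label{detection}
A non-empty set of slopes on $\Z^2$ is the set detected in some left-orderable overgroup of $\Z^2$ if and only if it is closed.
\end{theorem}

Roots enter as follows. Conjugation in a nilpotent group shears slopes by a discrete set of amounts, while conjugation in its completion shears them by a dense set. We build groups in which a certain slope is forbidden, and is reached by the second kind of shear but not by the first.

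The simplest instance is worth describing now. Let $N=\langle a,e,z\rangle\rtimes\langle b\rangle\cong\Z^3\rtimes\Z$, where $bab^{-1}=ae^2$ and $e,z$ are central, and set
\begin{equation}\label{small}
G=\langle N,k,t \mid k^2=ae,\ kzk^{-1}=z^{-1},\ tat^{-1}=z,\ tzt^{-1}=a\rangle .
\end{equation}
We shall see that $G$ is locally indicable. The Klein bottle relation makes $z$ infinitely smaller than $ae$ in every order. The square root of $b$ in $N^\#$ conjugates $a$ to $ae$, so once it is adjoined, $z$ is infinitely smaller than $a$ in every order. Since $t$ exchanges $a$ and $z$, this is absurd.

Several questions remain.

\begin{question}
Which infinitely generated torsion-free nilpotent groups are completable in every left-orderable group containing them?
\end{question}

\begin{question}
Is every nilpotent subgroup of a left-orderable group without non-abelian free subgroups completable?
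\end{question}

Background is collected in \S\ref{notation} and the gluing results in \S\ref{gluing}. Theorem \ref{detection} is proved in \S\ref{slopes}. The two parts of Theorem \ref{classification} occupy \S\ref{lo case} and \S\ref{li case}, and Theorem \ref{amenable} is proved in \S\ref{amenable case}. Explicit examples are given in \S\ref{examples}.

\section{Assumptions and notation}\label{notation}

\subsection{Left-orders}
An \emph{order} on a group $G$ will always be a left-invariant total order. Left-orders and right-orders have the same positive cones, so the problems in \cite{BGKM}, which are phrased for right-orders, are unaffected. The set $LO(G)$ of orders is a compact space in which each set $\{\oo : x>1\}$ is open and closed \cite{Si}. For $g\in G$, the \emph{conjugate} $\oo^g$ is the order in which $x$ is positive exactly when $gxg^{-1}$ is $\oo$-positive. We write $|x|=\max\{x,x^{-1}\}$, and $x\ll y$ if $x^n<|y|$ for all $n\in\Z$. Our commutator convention is $[g,x]=gxg^{-1}x^{-1}$.

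If $D$ is an $\oo$-convex subgroup, we may \emph{replace} $\oo$ on $D$ by any order of $D$, keeping the signs of the elements outside $D$. The result is an order in which $D$ is convex. Similarly, orders on a normal subgroup and on the quotient combine to give a \emph{lexicographic} order in which the subgroup is convex.

A homomorphism from an ordered group to $\R$ is \emph{monotone} if it is non-negative on positive elements. On a finitely generated ordered group $G$, any two non-zero monotone homomorphisms $\varphi,\psi$ are positive multiples of each other. Indeed, $\varphi(x)>0$ implies $x>1$ and hence $\psi(x)\geq0$, so $\varphi$ and $\psi$ define the same closed half-space in $H_1(G;\R)$.

An order is \emph{Conradian} if, for each $x\ne1$, the smallest convex subgroup containing $x$ has a monotone homomorphism whose kernel is the largest convex subgroup not containing $x$. We use the following standard facts \cite{Co,Nav}.
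\begin{itemize}
\item A group is locally indicable if and only if it has a Conradian order.
\item Conjugates and restrictions of Conradian orders are Conradian. So are the orders built from Conradian orders by replacement on a convex subgroup or lexicographically.
\item A non-trivial finitely generated group with a Conradian order has a non-zero monotone homomorphism.
\item Every order on a group without free subsemigroups of rank two is Conradian \cite{LMR}. This applies to virtually nilpotent groups.
\end{itemize}

\begin{lemma}\label{klein}
If $v\neq1$ and $kvk^{-1}=v^{-1}$ in an ordered group, then $v\ll k^2$.
\end{lemma}

\begin{proof}
We may assume that $k>1$. If $v^n>k$, then $v^n$, $k^{-1}v^n$ and $k$ are positive, and hence so is $k^{-1}v^nk=v^{-n}$. This is impossible. Thus $v^n\leq k<k^2$ for all $n$.
\end{proof}

\subsection{Slopes}
Let $A\cong\Z^2$. A \emph{slope} on $A$ is a point of the circle $\mathcal S(A)=\mathbb P(\operatorname{Hom}(A,\R))$. Each order on $A$ has a non-zero monotone homomorphism $f$, whose class is the \emph{slope of the order}. This defines a continuous map $LO(A)\to\mathcal S(A)$ \cite{Si}. Given a basis $a,z$ of $A$, we write the slope as $f(a)/f(z)\in\R\cup\{\infty\}$. An irrational slope belongs to exactly two orders, which are opposite. Every other slope belongs to four.

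If $A\leq G$, a slope is \emph{detected} in $G$ if it is the slope of the restriction to $A$ of some order on $G$.

\subsection{Nilpotent groups}
If $N$ is finitely generated, torsion-free and nilpotent, then $N^\#=\exp\mathfrak n$ for a nilpotent Lie algebra $\mathfrak n$ over $\Q$ (see \cite[Chapter 6]{Seg}). Divisible subgroups of $N^\#$ correspond to subalgebras, and normal ones to ideals. Homomorphisms $N\to\R$ extend uniquely to $N^\#$ and are linear on $\mathfrak n$. The upper central series of $N$ is the intersection of $N$ with that of $N^\#$. If $N$ is only locally nilpotent, $N^\#$ is the union of the completions of its finitely generated subgroups.

The next lemma is well known (cf.\ \cite{Mo2}).

\begin{lemma}\label{extension}
Every order on a torsion-free locally nilpotent group $N$ extends uniquely to $N^\#$. If $N$ is finitely generated and $C\leq N$ is convex, then $C^\#$ is convex in the extension.
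\end{lemma}

\begin{proof}
Uniqueness holds because an element has the same sign as its positive powers. It therefore suffices to treat finitely generated $N$. Convex subgroups are closed under taking roots in $N$, so distinct ones have distinct Hirsch lengths. They thus form a finite chain $1=C_0<\dots<C_l=N$. As the order is Conradian, there are monotone homomorphisms $\varphi_i\colon C_i\to\R$ with kernels $C_{i-1}$. The extension of $\varphi_i$ to $C_i^\#$ has kernel $C_{i-1}^\#$, and these extensions order $N^\#$ lexicographically.
\end{proof}

Hence $LO(N)=LO(N^\#)$, and $N^\#$ acts on $LO(N)$ by conjugation.

\begin{lemma}\label{eventual}
If $x$ and $y$ lie in an ordered nilpotent group, the sign of $y^nxy^{-n}$ is the same for all large $n$.
\end{lemma}

\begin{proof}
We may assume that the group is $N=\langle x,y\rangle$ and that $x\neq1$. Keep the notation of the previous proof, and let $\mathfrak c_i$ be the Lie algebra of $C_i^\#$. Since $\operatorname{Ad}(y)$ is unipotent, $\log(y^nxy^{-n})$ is a polynomial in $n$ with coefficients in $\mathfrak n$. Let $i$ be the least index such that $\mathfrak c_i$ contains all the coefficients. Then $y^nxy^{-n}\in C_i$ for every $n$, and $\varphi_i(y^nxy^{-n})$ is a non-zero real polynomial in $n$. Its sign is eventually constant.
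\end{proof}

\section{Gluing orders}\label{gluing}

A \emph{normal family} in $G$ is a non-empty conjugation-invariant subset of $LO(G)$.

\begin{theorem}[{\cite[Theorem A]{BG}, \cite[Lemma 2.2]{Ch}}]\label{BG}
Let $G$ be the fundamental group of a finite tree of groups. Suppose that each vertex group $G_v$ has a normal family $\LL_v$, and that for each edge the families at its two ends have the same set of restrictions to the edge group. Then $G$ is left-orderable. Moreover, any collection of orders $\oo_v\in\LL_v$ which agree on the edge groups extends to an order on $G$.
\end{theorem}

Left-orderability is a local property, so the first conclusion also holds for infinite trees. The following consequence is essentially the observation in \cite{BG,BGKM} which links Question \ref{bludov} to completability.

\begin{proposition}\label{criterion}
For a locally nilpotent subgroup $N$ of a left-orderable group $G$, the following are equivalent.

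$(1)$ $N$ is completable in $G$.

$(2)$ $G$ has a normal family whose set of restrictions to $N$ is invariant under $N^\#$.

$(3)$ $G*_NN^\#$ is left-orderable.
\end{proposition}

\begin{proof}
Let $L\geq G$ be an overgroup as in the definition of completability. The roots of the elements of $N$ in the given divisible locally nilpotent subgroup form a copy of $N^\#$. The restrictions to $G$ of the orders of $L$ then form a family as in (2). Given (2), extend the restrictions to $N^\#$ by Lemma \ref{extension}. They form a normal family in $N^\#$, so Theorem \ref{BG} gives (3). Clearly (3) implies (1).
\end{proof}

A positive answer to Question \ref{bludov} for the pair $(G,N)$ says that (2) holds for the family $LO(G)$. Thus every pair which is not completable is a counterexample to it.

We also need to recognise when a gluing is locally indicable.

\begin{proposition}\label{indicable}
Let $G$ be the fundamental group of a graph of groups whose vertex groups are finitely generated and virtually nilpotent. If $G$ is left-orderable, then it is locally indicable.
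\end{proposition}

\begin{proof}
Fix an order on $G$ and a non-trivial finitely generated subgroup $H$. By Bass--Serre theory, $H$ is the fundamental group of a finite graph of groups whose vertex and edge groups $H_v,H_e$ are finitely generated and virtually nilpotent. If the graph contains a cycle then $H$ maps onto $\Z$, so assume it is a tree. The order is Conradian on each $H_v$. Choose a monotone homomorphism $\varphi_v\colon H_v\to\R$ which is non-zero whenever $H_v\neq1$.

Call an edge $e$ with ends $v,w$ \emph{tight} if both $\varphi_v|H_e$ and $\varphi_w|H_e$ are non-zero. These restrictions are then positive multiples of each other. Deleting the edges which are not tight breaks the tree into \emph{clusters}. Say that an edge $e$ which leaves a cluster at $v$ \emph{blocks} that cluster if $\varphi_v|H_e\neq0$. In this case the other end $w$ has $H_w\neq1$ and $\varphi_w|H_e=0$, so $e$ does not block the cluster of $w$.

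Start at a cluster containing a vertex with non-trivial group, and keep crossing blocking edges. This path never backtracks, so it ends at a cluster which is not blocked and whose vertex groups are non-trivial. Rescale the $\varphi_v$ in that cluster so that they agree on its edge groups, and use the zero homomorphism at all other vertices. We obtain a non-zero homomorphism $H\to\R$. Hence $H$ maps onto $\Z$.
\end{proof}

\section{The slope detection theorem}\label{slopes}

The next definition adapts the families that are ``ready for gluing'' in \cite{BC} to sets of slopes.

\begin{definition}
Let $\Z^2\cong A\leq G$ and let $\Sigma\subseteq\mathcal S(A)$ be non-empty. We say that $G$ \emph{carries} $\Sigma$ if it has a normal family whose restrictions to $A$ are exactly the orders with slope in $\Sigma$.
\end{definition}

A group which carries each slope of $\Sigma$ carries $\Sigma$. By Theorem \ref{BG}, if finitely many groups containing $A$ all carry $\Sigma$, then every order on $A$ with slope in $\Sigma$ extends to their amalgam over $A$.

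\subsection{Slopes in the trefoil group}
Let $B=\langle x,y\mid x^2=y^3\rangle$, and put $h=x^2$ and $\mu=xy^{-1}$. The group $B$ is left-orderable, being a knot group \cite{BRW}. The element $h$ is central and $\mu$ has infinite order in $B/\langle h\rangle=\Z/2*\Z/3$, so $\Pi=\langle\mu,h\rangle\cong\Z^2$. Write slopes on $\Pi$, and on its finite-index subgroups, as $\theta=f(\mu)/f(h)$.

The following is a weak form of results in \cite{EHN,BC}. We include a direct proof.

\begin{lemma}\label{trefoil}
Let $A$ be a subgroup of finite index in $\Pi$.

$(1)$ Every slope $\theta$ on $A$ which is detected in $B$ satisfies $|\theta|\leq1$.

$(2)$ $B$ carries every slope $\theta\in(0,\frac16)$ on $A$.
\end{lemma}

\begin{proof}
(1) After reversing the order we may assume that $h>1$. Then $1<x<h$ and $h^{-1}<y^{-1}<1$. Hence
$$h^{-1}<h^{-1}x=xh^{-1}<xy^{-1}<x<h,$$
and so $|f(\mu)|\leq f(h)$.

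(2) Write $\sh(\tau)$ for translation of $\R$ by $\tau$. Identify $\R/\Z$ with $\R P^1$ so that rotation of $\R^2$ through the angle $\pi\tau$ lifts to $\sh(\tau)$. For $\lambda\geq1$, let $d_\lambda$ be the lift of $\operatorname{diag}(\lambda^{1/2},\lambda^{-1/2})$ which fixes $0$. Define an action $\rho_\lambda$ of $B$ on $\R$ by
$$\rho_\lambda(x)=\sh(\tfrac12),\qquad \rho_\lambda(y)=d_\lambda\sh(\tfrac13)d_\lambda^{-1}.$$
Then $\rho_\lambda(h)=\sh(1)$, and $\rho_\lambda(\mu)$ lifts a matrix of trace $\frac{\sqrt3}{2}(\lambda+\lambda^{-1})$. For $1\leq\lambda<\sqrt3$ this trace is $2\cos(\pi\theta_\lambda)$, where $\theta_\lambda$ decreases from $\frac16$ towards $0$. The matrix is elliptic, so $\rho_\lambda(\mu)$ is conjugate to $\sh(\tau_\lambda)$, by a map commuting with $\sh(1)$, for some $\tau_\lambda\in\pm\theta_\lambda+\Z$. Translation number is continuous and $\tau_1=\frac16$, so $\tau_\lambda=\theta_\lambda$.

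Given $\theta\in(0,\frac16)$, we thus have an action $\rho$ with $\rho(v)=\sh(f(v))$ for $v\in\Pi$, where $f(\mu)=\theta$ and $f(h)=1$. Let $\oo_A$ be an order on $A$ of slope $\theta$. After reversing it if necessary, we may assume that $f$ is monotone for $\oo_A$.

The group $A\cap\ker\rho$ is cyclic, so $\ker\rho$ has an order which agrees with $\oo_A$ on it. Order $\rho(B)$ by enumerating $\Q$ and calling an element positive if it moves to the right the first rational that it moves. The resulting lexicographic order $\oo$ on $B$ extends $\oo_A$. If $v\in A$ and $f(v)>0$, then every conjugate of $\rho(v)$ in $\rho(B)$ moves all points to the right. Hence every conjugate of $\oo$ has slope $\theta$. These orders, their opposites and their conjugates form the required family.
\end{proof}

\subsection{Excluding a slope}

\begin{proposition}\label{exclude}
Let $A\cong\Z^2$, let $\Sigma\subset\mathcal S(A)$ be closed and non-empty, and let $s\notin\Sigma$. There is an embedding $A\to B$ for which $B$ carries every slope in $\Sigma$ and detects no slope in some neighbourhood of $s$.
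\end{proposition}

\begin{proof}
An embedding $A\to\Pi$ identifies $\mathcal S(A)$ with $\mathcal S(\Pi)$. By clearing denominators, every projective identification with rational coefficients arises in this way. There is a real projective identification which sends $s$ to $\infty$ and the compact set $\Sigma$ into $(0,\frac16)$. A sufficiently close rational one still sends $\Sigma$ into $(0,\frac16)$, and sends a neighbourhood of $s$ outside $[-1,1]$. Now apply Lemma \ref{trefoil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detection}]
The set of slopes detected in $G$ is a continuous image of the compact space $LO(G)$, so it is closed.

Conversely, let $\Sigma$ be closed and non-empty. If $\Sigma=\mathcal S(A)$, take $G=A$. Otherwise Proposition \ref{exclude} gives embeddings of $A$ in copies $B_1,B_2,\dots$ of $B$ such that each $B_j$ carries $\Sigma$ and each slope outside $\Sigma$ is undetected in some $B_j$. Let $G$ be the amalgam of the $B_j$ over $A$. No slope outside $\Sigma$ is detected in $G$. An order on $A$ with slope in $\Sigma$ extends to the amalgam of $B_1,\dots,B_n$ for each $n$. The sets of such extensions form an inverse system of non-empty compact spaces, so the order extends to $G$.
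\end{proof}

\section{Proof of the classification: the left-orderable case}\label{lo case}

If $N$ is abelian then $N^\#$ acts trivially on $LO(N)$, and Proposition \ref{criterion} recovers the theorem of Bludov and Glass. Suppose for the rest of this section that $N$ is finitely generated, torsion-free, nilpotent and non-abelian.

Let $Z$ be the centre of $N$. Choose a non-central element $a$ of the second centre, and $b\in N$ such that $z=[b,a]\neq1$. As $N/Z$ is torsion-free, $A=\langle a,z\rangle\cong\Z^2$. Write slopes on $A$ as $s=f(a)/f(z)$. Choose a $\Q$-linear map $\psi\colon Z^\#\to\Q$ with $\psi(z)=1$. The map $g\mapsto\psi([g,a])$ is a homomorphism $N\to\Q$ whose image is finitely generated and contains $1$. This image is therefore $\frac1m\Z$ for some $m\geq1$.

\begin{lemma}\label{N carries}
$N$ carries every non-empty set $\Sigma$ of irrational slopes which is invariant under $s\mapsto s\pm\frac1m$.
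\end{lemma}

\begin{proof}
The group $V=\langle a\rangle^\#\times Z^\#$ is a $\Q$-vector space. It is normal in $N^\#$, with torsion-free nilpotent quotient. For $s\in\R$, let $f_s\colon V\to\R$ be the linear extension of $\psi$ with $f_s(a)=s$. Let $\LL$ be the set of orders on $N$ for which $f_s$ or $-f_s$ is monotone on $V\cap N$, for some $s\in\Sigma$.

Each of the functionals $\pm f_s$ is monotone for some order on $V$, and this order extends lexicographically to $N^\#$. Since the slopes in $\Sigma$ are irrational, the restrictions of $\LL$ to $A$ are exactly the orders with slope in $\Sigma$. Finally, for $g\in N$ and $v\in V$ we have
$$f_s(gvg^{-1})=f_{s+\psi([g,a])}(v),$$
so $\LL$ is normal.
\end{proof}

The slope $\infty$ is fixed by all the shears coming from $N^\#$, so we add a second shear which moves it. (Morris used a free group of matrices acting on $\Z^2$ in a similar way, to show that recurrent orders need not exist \cite{Mo1}.) Let $N'=A\rtimes\langle c\rangle$, where
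$$cac^{-1}=a,\qquad czc^{-1}=za^{9m}.$$
Conjugating an order by $c$ replaces $1/s$ by $1/s+9m$. The orders in which $A$ is convex show that $N'$ carries every non-empty set of slopes which is invariant under this map and its inverse.

In the coordinate $\sigma=3ms$, our two transformations are $T\colon\sigma\mapsto\sigma+3$ and $U\colon1/\sigma\mapsto1/\sigma+3$. Let $\Sigma$ be the orbit of $\sigma=-\sqrt2$ under $\langle T,U\rangle$. It consists of irrational slopes.

\begin{lemma}\label{pingpong}
$\Sigma$ is disjoint from the interval $\frac23<\sigma<\frac32$.
\end{lemma}

\begin{proof}
For $n\neq0$, the map $T^n$ sends $\{|\sigma|<\frac32\}$ into $\{|\sigma|>\frac32\}$, and $U^n$ sends $\{|\sigma|>\frac23\}$ into $\{|\sigma|<\frac23\}$. Since $\frac23<\sqrt2<\frac32$, induction shows that every non-trivial reduced word in $T$ and $U$ sends $-\sqrt2$ into one of the two target sets.
\end{proof}

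\begin{proof}[Proof of Theorem \ref{classification}$(1)$]
Apply Proposition \ref{exclude} to the closure of $\Sigma$ and the slope $\sigma=1$. We obtain an embedding $A\to B$ such that $B$ carries $\Sigma$ and detects no slope in some open interval $J\subset\R$. Let $G$ be the amalgam of $N$, $N'$ and $B$ over $A$. It is finitely presented. All three groups carry $\Sigma$, so $G$ is left-orderable.

Suppose that $N$ is completable in $G$. Take a normal family as in Proposition \ref{criterion}(2), and let $D$ be the set of slopes of its members on $A$. Then $D$ is disjoint from $J$. Conjugation by $c$ preserves $D$ and moves $\infty$, so $D$ contains a finite slope $s$. For $t\in\Q$ we have $b^tab^{-t}=z^ta$ in $N^\#$, so conjugation by $b^t$ replaces $s$ by $s+t$. Thus $D$ contains $s+\Q$, which meets $J$. This is a contradiction.
\end{proof}

\section{Proof of the classification: the locally indicable case}\label{li case}

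Abelian groups were dealt with in \S\ref{lo case}. The following two propositions complete the proof of Theorem \ref{classification}(2).

\subsection{Groups of Heisenberg type}

\begin{proposition}\label{heisenberg}
Let $N$ be a subgroup of Heisenberg type in a locally indicable group $G$. The set of restrictions to $N$ of the Conradian orders of $G$ is invariant under $N^\#$. Hence $N$ is completable in $G$.
\end{proposition}

\begin{proof}
Let $z$ generate the centre of $N$, and let $\oo$ be a Conradian order on $G$. Let $D$ be the smallest convex subgroup of $G$ containing $z$, and let $\varphi\colon D\to\R$ be a monotone homomorphism with $\varphi(z)\neq0$. The subgroup $V=N\cap D$ contains $[N,N]$, so it is normal in $N$.

Choose generators $g_1,\dots,g_n$ of $N$ and put $g_0=1$. The subgroup $D_i=g_i^{-1}Dg_i$ is convex for $\oo^{g_i}$ and contains $V$. Set $D^*=D_0\cap\dots\cap D_n$, and define a homomorphism
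$$\Phi\colon D^*\to\R^{n+1},\qquad \Phi(x)=\big(\varphi(g_ixg_i^{-1})\big)_{0\leq i\leq n}.$$
We claim that $\Phi$ is injective on $V$. If $v\in V$ and $\Phi(v)=0$, then $\varphi([g_i,v])=0$ for each $i$. As $[g_i,v]\in\langle z\rangle$, this gives $[g_i,v]=1$. So $v\in\langle z\rangle$, and then $\varphi(v)=0$ gives $v=1$.

Starting from $\oo$, replace the order on $D_0\cap\dots\cap D_{i-1}$ by the restriction of $\oo^{g_i}$, successively for $i=1,\dots,n$. After the $i$th step, $D_0\cap\dots\cap D_i$ is convex. We arrive at a Conradian order in which $D^*$ is convex and the elements outside $D$ have the same signs as in $\oo$.

Now take any order on $V$. Transport it to $\Phi(V)$ and extend it to the torsion-free abelian group $\Phi(D^*)$. Combine this lexicographically with $\oo|\ker\Phi$, and use the result to replace the order on $D^*$. We conclude that every order on $N$ which has the same signs as $\oo$ on $N\setminus V$ extends to a Conradian order on $G$.

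Let $r\in N^\#$ and $x\in N\setminus V$. Then $rxr^{-1}=x[r,x]$, where $[r,x]\in\langle z\rangle^\#\leq V^\#$. By Lemma \ref{extension}, $V^\#$ is convex in $N^\#$, so $rxr^{-1}$ and $x$ have the same sign. Hence $(\oo|N)^r$ extends to a Conradian order on $G$. The Conradian orders form a normal family, so Proposition \ref{criterion} applies.
\end{proof}

\subsection{The remaining groups}

\begin{proposition}\label{remaining}
Let $N$ be a finitely generated torsion-free nilpotent group which is neither abelian nor of Heisenberg type. Then $N$ lies in a finitely presented locally indicable group in which it is not completable.
\end{proposition}

\begin{proof}
We proceed in three steps.

\emph{Step 1. There are $u,v\in N$, with $v$ central, and $r\in N^\#$ such that $E=\langle u,v\rangle\cong\Z^2$, the element $u'=rur^{-1}$ lies in $N$, and no $N$-conjugate of $u'$ lies in $E^\#$.}

Suppose that $\Q X+\Q Y$ is an ideal of $\mathfrak n$ for all $X\in\mathfrak n$ and all non-zero central $Y$. By nilpotency, $[\mathfrak n,X]\subseteq\Q Y$ for all such $X$ and $Y$. Then either $\mathfrak n$ is abelian, or $[\mathfrak n,\mathfrak n]$ is its centre and has dimension one. Both cases are excluded. So there are $u,v\in N$, with $v$ central, such that $E=\langle u,v\rangle\cong\Z^2$ and $E^\#$ is not normal in $N^\#$.

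The normaliser $M$ of $E^\#$ in $N^\#$ is divisible, because a subspace invariant under a unipotent map is invariant under its rational powers. As $M$ is a proper subgroup of a nilpotent group, its image in the abelianisation of $N^\#$ is a proper subspace. Hence some non-zero homomorphism $\chi\colon N^\#\to\Q$ vanishes on $M$. The group $\chi(N)$ is cyclic, so we can choose $r\in N^\#$ with $\chi(r)\notin\chi(N)$. Then $gr\notin M$ for all $g\in N$. Since $v$ is central, this says that $gr$ conjugates $u$ out of $E^\#$. Finally, replace $u$ by a power so that $rur^{-1}\in N$.

\emph{Step 2. The group $G$.}

Let $K=\langle k,v\mid kvk^{-1}=v^{-1}\rangle$ be the Klein bottle group. Identify its subgroup $\langle k^2,v\rangle$ with $E'=\langle u',v\rangle\leq N$ by $k^2=u'$. Let $S=E\rtimes\langle t\rangle$, where conjugation by $t$ exchanges $u$ and $v$. Set
$$G=K*_{E'}N*_ES.$$
This group is finitely presented. Consider the following normal families.
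\begin{itemize}
\item In $K$ take all orders. By Lemma \ref{klein} and the lexicographic construction, their restrictions to $E'$ are the four orders with $v\ll u'$.
\item In $S$ take the orders for which $E$ is convex. Their restrictions to $E$ are all the orders of $E$.
\item In $N$ take the set $\LL$ of orders in which $v\ll gu'g^{-1}$ for every $g\in N$.
\end{itemize}
The set $\LL$ is invariant under conjugation because $v$ is central. There is a subnormal series from $E^\#$ to $N^\#$ with factors $\Q$, so any order on $E$ extends to an order on $N^\#$ in which $E^\#$ is convex. By Step 1, its restriction to $N$ lies in $\LL$. Thus $\LL$ restricts to all the orders of $E$.

In such an extension, reversing the order on $E^\#$ changes the sign of $v$ but not that of $u'$, while reversing the whole order changes both. So the restrictions of $\LL$ to $E'$ are exactly the four orders with $v\ll u'$. By Theorem \ref{BG}, $G$ is left-orderable. By Proposition \ref{indicable}, it is locally indicable.

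\emph{Step 3. $N$ is not completable in $G$.}

In $G*_NN^\#$, put $k_1=r^{-1}kr$ and $k_2=tk_1t^{-1}$. Then
$$k_1^2=u,\qquad k_1vk_1^{-1}=v^{-1},\qquad k_2^2=v,\qquad k_2uk_2^{-1}=u^{-1}.$$
By Lemma \ref{klein}, any order on this group would satisfy both $v\ll u$ and $u\ll v$. So it is not left-orderable, and Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Apply Proposition \ref{remaining} to the product of the integral Heisenberg group with $\Z$, and use the remark after Proposition \ref{criterion}.
\end{proof}

\section{The amenable case}\label{amenable case}

The idea of using an invariant measure on $LO(G)$ is due to Morris \cite{Mo1}. Such a measure exists when $G$ is amenable, since $LO(G)$ is compact. When $G$ is bi-orderable, one can take a point mass.

\begin{proof}[Proof of Theorem \ref{amenable}]
Let $\nu$ be an invariant probability measure. Suppose that $x,y\in G$ generate a nilpotent subgroup. Let $W_n\subseteq LO(G)$ be the open and closed set of orders in which $y^nxy^{-n}$ and $y^{n+1}xy^{-n-1}$ have different signs. The sets $W_n$ are translates of one another, so they have the same measure. By Lemma \ref{eventual}, their indicator functions tend to zero pointwise as $n\to\infty$. Dominated convergence gives $\nu(W_0)=0$.

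Let $\LL$ be the set of orders in which $x$ and $yxy^{-1}$ have the same sign whenever $\langle x,y\rangle$ is nilpotent. It is an intersection of closed sets of full measure, so it is non-empty by compactness. It is invariant under conjugation, so it is a normal family.

Let $N\leq G$ be locally nilpotent and let $\oo\in\LL$. Then $\oo|N$ is invariant under conjugation by $N$, and by uniqueness so is its extension to $N^\#$. Given $r,x\in N^\#$, choose $m\geq1$ with $r^m\in N$. The sign of $r^nxr^{-n}$ is periodic in $n$ with period $m$. It is also eventually constant, by Lemma \ref{eventual}, and so it is constant. Thus the extension of $\oo|N$ is a bi-order on $N^\#$. As $\oo$ ranges over $\LL$, these extensions therefore form a normal family in $N^\#$.

Form the tree of groups with central vertex group $G$ and, for each locally nilpotent $N\leq G$, an edge with group $N$ leading to a vertex with group $N^\#$. By Theorem \ref{BG} and the remark following it, the fundamental group is left-orderable.
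\end{proof}

\section{Examples and remarks}\label{examples}

\begin{example}
The group \eqref{small} is the group of Proposition \ref{remaining} for $u=a$, $v=z$ and $r=b^{1/2}$. Here $u'=ae$, whose $N$-conjugates are the elements $ae^{2n+1}$. So adjoining a single square root, which enlarges $N$ by index two, already destroys left-orderability.

The orders which violate Question \ref{bludov} are easy to see. Given any order on $G$, either it or its conjugate by $t$ fails to satisfy $z\ll a$. Restrict that order to $N$ and conjugate it by $r^{-1}$. The result fails to satisfy $z\ll ae$, so it does not extend to $G$.
\end{example}

\begin{example}
For the integral Heisenberg group we have $m=1$ in \S\ref{lo case}, and $\Sigma$ avoids the interval $\frac29<s<\frac12$. The embedding $a\mapsto\mu^{13}h^{-1}$, $z\mapsto\mu^{39}h^{-4}$ gives $s=(13\theta-1)/(39\theta-4)$. By Lemma \ref{trefoil}, $B$ then carries every slope outside $[\frac14,\frac7{15}]$ and detects none in $(\frac{14}{43},\frac{12}{35})$. Writing $a=(xy^{-1})^{13}x^{-2}$ and $z=a^3x^{-2}$, we find that
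$$\langle x,y,b,c\mid x^2=y^3,\ [b,a]=z,\ [b,z]=1,\ [c,a]=1,\ [c,z]=a^9\rangle$$
is left-orderable, and that its Heisenberg subgroup $\langle a,b\rangle$ is not completable. By Proposition \ref{heisenberg}, this group is not locally indicable.
\end{example}

\begin{example}\label{central}
Problem 2.31 of \cite{BGKM} concerns a normal abelian subgroup $A$ of a left-orderable group $G$. It asks whether an overgroup $G^\#=A^\#G$ with $G^\#/A^\#\cong G/A$ must be left-orderable.

The elements $k_1,k_2$ in Step 3 of Proposition \ref{remaining} satisfy the defining relations of the Hantzsche--Wendt group
$$\Gamma=\langle k_1,k_2\mid k_1k_2^2k_1^{-1}=k_2^{-2},\ k_2k_1^2k_2^{-1}=k_1^{-2}\rangle .$$
This is the fundamental group of a closed flat $3$-manifold, so it is torsion-free. It is not left-orderable, by Lemma \ref{klein} (cf.\ \cite{BRW}). Define $\varepsilon\colon\Gamma\to\Z/2$ by $\varepsilon(k_1)=0$ and $\varepsilon(k_2)=1$. Its kernel is $\langle k_2^2,(k_1k_2)^2\rangle\rtimes\langle k_1\rangle\cong\Z^2\rtimes\Z$, which is left-orderable. Hence so is
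$$G=\{(g,n)\in\Gamma\times\Z : \varepsilon(g)\equiv n \bmod 2\},$$
being an extension of $\Z$ by $\ker\varepsilon$. (This is the lift associated with a circular order on $\Gamma$; cf.\ \cite{BCG}.)

The subgroup $A=\{1\}\times2\Z$ is central in $G$, and $G/A\cong\Gamma$ is torsion-free. The group $G^\#=\Gamma\times\Q$ satisfies the conditions of the problem and is not left-orderable. So $A$ is completable in $G$, but not in a way that keeps its completion normal with the same quotient.
\end{example}

\end{document}
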